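# Limit laws for the discrepancy of toral translations relative to domains with cylindrical faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Dolgopyat–Fayad conjecture on the discrepancy of random toral translations for curved domains with transversal cylindrical faces, and for products of curved semialgebraic sets. Stable laws of index strictly between 1 and 2 occur as limits.

## 1. Introduction

This article concerns the fluctuations of the number of visits of a toral translation to a fixed set. Given a bounded set $\Omega\subset\mathbf R^d$, a lattice $L$ of covolume $\Delta$, and points $x,\alpha\in\mathbf R^d/L$, they are measured by the discrepancy
$$D_N=\sum_{j=0}^{N-1}\#\big(\Omega\cap(x+j\alpha+L)\big)-N\,\frac{\operatorname{vol}\Omega}{\Delta}.$$

For an interval, Kesten [12] showed that $D_N/\log N$ converges to a Cauchy law when $x$ and $\alpha$ are random. Dolgopyat and Fayad conjectured [4, Conjecture 1] that for every semialgebraic $\Omega$ there is a sequence $a_N$ such that $D_N/a_N$ has a limit law, understood to be non-degenerate, when $(L,x,\alpha)$ has a smooth compactly supported density. The examples they name are balls, cubes, cylinders and simplices. The problem is posed again in [6] and, for a fixed lattice, in [9, Question 43]. The cases we know of in the literature are:

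- strictly convex analytic bodies, where $a_N=N^{(d-1)/2d}$ and the limit is described on a space of lattices [4];
- boxes, where $a_N=(\log N)^d$ and the limit is a Cauchy law [5].

In the first case all principal curvatures of the boundary are nonzero, and in the second they all vanish. We treat sets between these extremes.

Let $\Omega=\{f_1\ge0,\dots,f_m\ge0\}$ be compact, with faces meeting transversally. Let $V_i$ be the space spanned by the gradients of $f_i$, so that the $i$-th face lies on a cylinder over a hypersurface of $V_i$. Put $r=\max\dim V_i$ and assume $r\ge2$. The sets of faces which have a common point, and whose spaces $V_i$ are of dimension $r$ and in direct sum, form a simplicial complex $\mathscr C$. Theorem 3.5.1 states that $D_N/a_N$ converges in law for
$$a_N=N^{\frac{r-1}{2r}}(\log N)^{\frac{r+1}{2r}\dim\mathscr C}.$$
The limit is non-degenerate under a curvature condition, which is automatic when $r=2$ and the $f_i$ are irreducible polynomials. If $\dim\mathscr C\ge1$, the convergence holds for almost every fixed lattice, and the limit is then *stable of index $2r/(r+1)$*. The theorem also covers products of semialgebraic sets, with no restriction on the singularities of the factors.

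Thus $a_N=N^{1/4}$ for a solid circular cylinder in $\mathbf R^3$. For a product of $m\ge2$ discs, $a_N=N^{1/4}(\log N)^{3(m-1)/4}$ and the limit is $4/3$-stable.

We do not prove the conjecture in full. Polytopes are not considered, nor are tangent faces outside the product case, and the curvature condition excludes sets such as a circular cone.

As in [12], [1], [4] and [5], the proof begins with the Poisson formula
$$D_N=\Delta^{-1}\sum_{k\in L^*\setminus\{0\}}\hat{\mathbf 1}_\Omega(k)\,e(k\cdot x)\sum_{j<N}e(jk\cdot\alpha),$$
in which only the resonant frequencies, those with $k\cdot\alpha$ close to an integer, matter. Section 2 shows that, in a suitable norm, $\hat{\mathbf 1}_\Omega$ comes from the simplices of $\mathscr C$ of maximal dimension. Reading a logarithmic exponent and a leading term off a subcomplex of an incidence complex is a device of Chambert-Loir and Tschinkel [3].

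When $\dim\mathscr C\ge1$, the resonances occupy many dyadic scales. Poisson laws in such situations have been derived from homogeneous dynamics in [5] and [2]. We use Bernstein's block method instead (compare [7]), averaging in $\alpha$ alone, and this is what allows the lattice to be fixed. When $\dim\mathscr C=0$, there is a single scale. We then pass to affine lattices in $\mathbf R^{d+1}$, as in [13] and [4], and apply mixing of all orders.

## 2. Local theory

### 2.1. A seminorm

We write $e(t)=e^{2\pi it}$ and $\hat u(\xi)=\int u(x)e(-\xi\cdot x)\,dx$. In any Euclidean space, the dyadic shells are $S_0=\{|\xi|<2\}$ and $S_j=\{2^j\le|\xi|<2^{j+1}\}$ for $j\ge1$.

Fix integers $r\ge2$ and $b\ge1$. For large real $T$, put
$$\gamma=\frac{r-1}{2r},\qquad p=\frac{2r}{r+1},\qquad R=\Big(\frac{T}{(\log T)^{b-1}}\Big)^{1/r},$$
$$t_T=R^{-(r+1)/2},\qquad a_T=Tt_T=T^\gamma(\log T)^{(b-1)/p}.$$
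Note that $1<p<2$ and $\gamma=1-1/p$. For $h\in L^2(\mathbf R^d)$, define
$$\|h\|_T=\inf_{h=h_1+h_2}\big(\|h_1\|_1+T^{1/2}\|h_2\|_2\big),\qquad [h]=\limsup_{T\to\infty}\frac{\|h\|_T}{a_T}.$$
Chebyshev's inequality gives, for $s>0$,
$$\limsup_{T\to\infty}T^{-1}\operatorname{vol}\{|h|>st_T\}\le 2[h]/s+4[h]^2/s^2.\tag{2.1.1}$$
In particular, if $h$ is bounded and $[h]<\infty$, then for all $y>0$,
$$\operatorname{vol}\{|h|>y\}\ll v(y):=y^{-p}\log(2+1/y)^{b-1}.\tag{2.1.2}$$

**Lemma 2.1.3.** *Let $k\ge1$ and $h=\sum_{s\ge0}h_s$, where*
$$\|h_s\|_1\le C(1+s)^{k-1}2^{(r-1)s/2},\qquad\|h_s\|_2\le C(1+s)^{(k-1)/2}2^{-s/2}.$$
*Then $\|h\|_T\ll C\,T^\gamma(\log T)^{(k-1)/p}$.*

*Proof.* Use the first bound when $2^{rs}\le T/(\log T)^{k-1}$, and the second otherwise. ∎

**Lemma 2.1.4.** *If $h$ is bounded and $[h]>0$, the left side of (2.1.1) is positive for some $s>0$.*

*Proof.* Otherwise the decreasing rearrangement $h^*$ of $|h|$ satisfies $h^*(T)=o(t_T)$. Since $t_T$ is regularly varying of index $-1/p\in(-1,-1/2)$, we would have
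$$\|h\|_T\le\int_0^Th^*+T^{1/2}\Big(\int_T^\infty (h^*)^2\Big)^{1/2}=o(a_T).\qquad∎$$

### 2.2. Products of cylindrical functions

Let $g=\sum_{j\ge0}g_j$ be the smooth Littlewood–Paley decomposition of a bounded function on a Euclidean space. The spectrum of $g_j$ lies in $\{|\xi|\le2^{j+1}\}$, and also in $\{|\xi|\ge2^{j-1}\}$ if $j\ge1$. The partial sums are smooth, uniformly bounded, and converge almost everywhere. If $g$ is integrable and of bounded variation, then
$$\|g_j\|_2^2\le\|g_j\|_\infty\|g_j\|_1\ll2^{-j}\|g\|_\infty\|g\|_{BV}.\tag{2.2.1}$$

Let $(V_i)_{i\in J}$ be finitely many subspaces of $\mathbf R^d$ of dimension at most $r$, with orthogonal projections $\pi_i$. A function on $V_i$ is regarded as a function on $\mathbf R^d$ through $\pi_i$. A subset $I\subset J$ is *free* if $\dim\sum_{i\in I}V_i=r|I|$. Subsets of free sets are free.

Consider bounded functions $g_i$ on $V_i$ such that, for all $j\in\mathbf N^J$,
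$$\Big\|(1+|x|)^{-d}\prod_{i\in J}g_{i,j_i}\Big\|_2\le C\,2^{-|j|/2},\qquad |j|=\sum j_i.\tag{2.2.2}$$

**Lemma 2.2.3.** *Assume (2.2.2), and that free sets have at most $k$ elements, where $1\le k\le b$. Let $\phi\in C_c^\infty(\mathbf R^d)$ and $u=\phi\prod g_i$.*

(a) *One has $\|\hat u\|_T\ll C\,T^\gamma(\log T)^{(k-1)/p}$. For given $V_i$, the implied constant is a continuous seminorm of $\phi$.*

(b) *For every $\varepsilon>0$ there is a sum $u'=\sum_{I\text{ free}}\phi_I\prod_{i\in I}g_i$, with $\phi_I\in C_c^\infty(\mathbf R^d)$, such that $[\hat u-\hat u']\le\varepsilon$.*

*Proof.* Decompose $\phi=\sum\phi_l$ on $\mathbf R^d$. For every $B$ we have $|\phi_l(x)|\ll2^{-Bl}(1+|x|)^{-d}$. Hence $u$ is the sum in $L^2$ of the functions $u_{l,j}=\phi_l\prod g_{i,j_i}$, and
$$\|u_{l,j}\|_2\ll C\,2^{-Bl-|j|/2}.$$

Given $j$, order $J$ by decreasing $j_i$, breaking ties in a fixed way. Let $I$ be the longest free initial segment, let $j'=(j_i)_{i\notin I}$, and let $q$ be the largest entry of $j'$, with $q=0$ if $I=J$.

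Let $\delta_i$ be the increase in dimension when $V_i$ is added to the sum of the preceding spaces. In an orthonormal basis adapted to the resulting flag, the spectrum of $u_{l,j}$ lies in a box with $\delta_i$ sides $O(2^{l+j_i})$ for each $i$, the remaining sides being $O(2^l)$. We have $\delta_i\le r$ for all $i$, and $\delta_i\le r-1$ for the first index outside $I$. So the box has volume $O(2^{dl+r|j|-q})$.

Define the level of $j$ to be $s=|j|-\lfloor q/r\rfloor$. By the Cauchy–Schwarz inequality, for $B$ large,
$$\|\hat u_{l,j}\|_1\ll C\,2^{-l-q/2r}\,2^{(r-1)s/2},\qquad\|\hat u_{l,j}\|_2\ll C\,2^{-l-q/2r}\,2^{-s/2}.$$

Fix $I$, $j'$ and $l$. There are at most $(1+s)^{k-1}$ corresponding indices $j$ of level $s$. Complete $\bigoplus_{i\in I}V_i$ to a direct decomposition of $\mathbf R^d$. If $\xi$ is in the spectrum of $u_{l,j}$ and $i\in I$, then either $j_i\le q+l+O(1)$ or the $V_i$-component of $\xi$ has size $\asymp2^{j_i}$. Each $\xi$ therefore belongs to $O((1+q+l)^k)$ of these spectra.

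We may now apply Lemma 2.1.3 and sum over $l$. The terms with given $I$ and $j'$ contribute
$$\ll C(1+q)^k2^{-q/2r}\,T^\gamma(\log T)^{(k-1)/p}$$
to $\|\hat u\|_T$. This is summable over $j'$, which proves (a).

For (b), discard the terms with $q>H$. Their contribution to $[\hat u]$ tends to $0$ as $H\to\infty$. The remaining $j$ are those for which $\{i:j_i>H\}$ is free. With $g_i'=\sum_{j\le H}g_{i,j}$, their sum is
$$\phi\sum_{I\text{ free}}\ \prod_{i\in I}(g_i-g_i')\prod_{i\notin I}g_i'.$$
Since the $g_i'$ are smooth, this has the required form. ∎

### 2.3. Stationary phase at a corner

A *corner function* is a function $\phi\prod_{i\in J}\mathbf 1_{f_i\ge0}$, with $\phi\in C_c^\infty(\mathbf R^d)$ and $f_i$ smooth on $V_i$, which satisfies the following condition. At each point of $\operatorname{supp}\phi$ where all $f_i\ge0$, the $f_i$ which vanish have linearly independent gradients, and every free set of their indices has at most $b$ elements.

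Let $V_1,\dots,V_b$ be $r$-dimensional subspaces in direct sum, and let $W$ be the orthogonal complement of their sum. Write $\xi=\xi_1+\dots+\xi_b+\eta$ accordingly. A *model* is a function
$$G(\xi)=A\Big(\frac{\xi_1}{|\xi_1|},\dots,\frac{\xi_b}{|\xi_b|},\eta\Big)\prod_{i=1}^b\mathbf 1_{|\xi_i|\ge1}\,|\xi_i|^{-(r+1)/2}\,e\big(P_i(\xi_i)\big).$$
Here $A$ is continuous with compact support, and the $P_i$ are real, positively homogeneous of degree $1$, and smooth away from $0$. Cutting along products of shells and using Lemma 2.1.3, we see that $[G]<\infty$.

We call $h\in L^2$ *admissible* if, for every $\varepsilon>0$, there is a finite sum $G$ of models, possibly with different subspaces, such that $[h-G]\le\varepsilon$. Admissible functions form a vector space, closed for $[\,\cdot\,]$.

**Lemma 2.3.1.** *Let $g=\phi\,\mathbf 1_{f\ge0}$ on $\mathbf R^r$, where $\phi\in C_c^\infty$, $f$ is smooth, and $\nabla f\ne0$ on $\operatorname{supp}\phi$. For every $\varepsilon>0$ there is a finite sum $G$ of models on $\mathbf R^r$ (with $b=1$) such that, for all large $j$,*
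$$\|\hat g-G\|_{L^1(S_j)}\le\varepsilon\,2^{(r-1)j/2},\qquad\|G\|_{L^2(S_j)}\le C\,2^{-j/2},$$
*where $C$ does not depend on $\varepsilon$.*

*Proof.* Consider the critical values of the Gauss map of $\{f=0\}$ attained on $\operatorname{supp}\phi$, together with their opposites. By Sard's theorem they form a compact null subset $\Sigma$ of the sphere.

For $\omega=\xi/|\xi|$ near a direction outside $\Sigma$, the points of the hypersurface in $\operatorname{supp}\phi$ with normal $\pm\omega$ lie on finitely many smooth branches $y_a(\omega)$, along which the Gaussian curvature $K$ is nonzero. Integration by parts and stationary phase [10, §7.7] give, locally uniformly in $\omega$,
$$\hat g(\xi)=|\xi|^{-\frac{r+1}2}\sum_aA_a(\omega)\,e\big(-\xi\cdot y_a(\omega)\big)+O\big(|\xi|^{-\frac{r+3}2}\big),\tag{2.3.2}$$
with $A_a$ smooth and $|A_a|=|\phi(y_a)|\,|K(y_a)|^{-1/2}/2\pi$.

Let $0\le\kappa\le1$ be a smooth function of $\omega$ which vanishes near $\Sigma$ and equals $1$ outside a set of small measure. By a partition of unity on the sphere, $\kappa\hat g=G+O(|\xi|^{-(r+3)/2})$ for a finite sum $G$ of models. By (2.2.1), $\|\hat g\|_{L^2(S_j)}\ll2^{-j/2}$. This gives the second estimate. The first follows from the Cauchy–Schwarz inequality applied to $(1-\kappa)\hat g$. ∎

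**Proposition 2.3.3.** *The Fourier transform of a corner function is admissible.*

*Proof.* By a partition of unity, we may assume that $\phi$ is supported very near a point $x_0$ at which all the $f_i$ vanish. Modify $f_i$ on $V_i$, outside a small neighborhood of $\pi_ix_0$, so that $\nabla f_i$ is everywhere close to $\nabla f_i(x_0)$. The $f_i$, completed by linear forms, are then global bi-Lipschitz coordinates on $\mathbf R^d$.

Put $g_i=\mathbf 1_{f_i\ge0}$. For $j\ge1$ the Littlewood–Paley kernel has mean zero, so $|g_{i,j}|\ll(1+2^j|f_i|)^{-1}$. Integrating in these coordinates proves (2.2.2), for $J$ and for each of its subsets.

By Lemma 2.2.3(b), we may assume that $J$ is free. If $|J|<b$, the seminorm vanishes, by Lemma 2.2.3(a) or trivially if $J=\varnothing$. So let $J=\{1,\dots,b\}$.

In the linear coordinates $(\pi_1x,\dots,\pi_bx,\pi_Wx)$, finite sums of tensor products are dense in $C_c^\infty$. By Lemma 2.2.3(a) it suffices to treat one tensor product $\phi=\phi_0(\pi_Wx)\prod\phi_i(\pi_ix)$. The Fourier transform is then a constant times
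$$\hat\phi_0(\eta)\prod_i\widehat{\phi_ig_i}(\xi_i).$$

Replace each $\widehat{\phi_ig_i}$ by the sum given by Lemma 2.3.1, and cut off $\hat\phi_0$ continuously with an $L^1$ error at most $\varepsilon$. The result is a finite sum of models. For $j_0$ large, the error on a set $S_{j_1}\times\dots\times S_{j_b}\times W$ with all $j_i\ge j_0$ has $L^1$ norm $O(\varepsilon2^{(r-1)|j|/2})$ and $L^2$ norm $O(2^{-|j|/2})$, with constants independent of $\varepsilon$.

Give this set the level $|j|-s_0$, where $2^{rs_0/2}\asymp1/\varepsilon$; we may assume $j_0\ge s_0$. By Lemma 2.1.3, this part of the error has seminorm $O(\varepsilon^{1/r}(1+s_0)^{b-1})$, which tends to $0$ with $\varepsilon$. The part where some $j_i<j_0$ has seminorm $0$: it is integrable if $b=1$, and Lemma 2.1.3 applies with $k=b-1$ otherwise. ∎

**Lemma 2.3.4.** *Suppose that $u\in L^2$ agrees almost everywhere near $x_0$ with $\prod_{i=1}^b\mathbf 1_{f_i\ge0}$, where $\{1,\dots,b\}$ is free. Suppose also that each $f_i$ vanishes at $\pi_ix_0$ with nonzero gradient, and that $\{f_i=0\}\subset V_i$ has nonzero Gaussian curvature there. Then $[\hat u]>0$.*

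*Proof.* Take a tensor product $\phi\ge0$ with very small support and $\phi(x_0)>0$. For each $i$, the sum in (2.3.2) consists of one nonzero term on an open cone $\Gamma_i\subset V_i$. So $|\widehat{\phi u}|\gg t_T$ on the set
$$\Big\{\xi_i\in\Gamma_i,\quad|\xi_i|\ge C,\quad\prod|\xi_i|\le R,\quad|\eta|\le1/C\Big\},$$
whose volume is $\gg R^r(\log R)^{b-1}\gg T$. By (2.1.1), $[\widehat{\phi u}]>0$. Young's inequality gives $[\widehat{\phi u}]\le\|\hat\phi\|_1[\hat u]$. ∎

### 2.4. Distribution of values

Given $h$ and $M\ge1$, write $\mathbf h(\xi)=(h(\xi),h(2\xi),\dots,h(M\xi))$. We give $\mathbf C^M$ the sup norm.

**Proposition 2.4.1.** *Let $b\ge2$ and let $h$ be admissible.*

(a) *There is a Radon measure $\nu_M$ on $\mathbf C^M\setminus\{0\}$ such that, for all $\Phi\in C_c(\mathbf C^M\setminus\{0\})$,*
$$T^{-1}\int\Phi\big(\mathbf h(\xi)/t_T\big)\,d\xi\longrightarrow\int\Phi\,d\nu_M.$$
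*Moreover, $\int\Phi(sc)\,d\nu_M(c)=s^p\int\Phi\,d\nu_M$ for $s>0$.*

(b) *For every $s>0$, one has $\sup_j\operatorname{vol}\{\xi\in S_j:|h(\xi)|>st_T\}=o(T)$.*

*Proof.* The homogeneity follows from the convergence, because $t_T/s\sim t_{s^pT}$. By (2.1.1) and the uniform continuity of $\Phi$, both the convergence and (b) pass to limits for $[\,\cdot\,]$. We may thus assume that $h$ is a finite sum of models.

*Chambers.* Let $\mathscr F=(F_1\subset\dots\subset F_b)$ be a flag with $\dim F_i=ri$, and put $F_0=0$. Write $\xi=\sum\rho_i\omega_i+\eta$, where $\omega_i$ is a unit vector of $F_i\cap F_{i-1}^\perp$ and $\eta\perp F_b$. For a constant $C$, the chamber of $\mathscr F$ is
$$U(\mathscr F)=\Big\{\rho_1\ge\dots\ge\rho_b\ge1,\quad\prod\rho_i\le CR,\quad|\eta|\le C\Big\}.$$
Substitute $\rho_i=\lambda R^{y_i}$, with $\sum y_i=1$. Then
$$d\xi=bR^r(\log R)^{b-1}\lambda^{rb-1}\,d\lambda\,dy\,d\omega\,d\eta,\qquad R^r(\log R)^{b-1}\sim r^{1-b}T.\tag{2.4.2}$$
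The new variables stay in a bounded set, and the range of $y$ tends to the simplex $y_1>\dots>y_b>0$.

Put $\rho_{b+1}=1$. By (2.4.2), all ratios $\rho_{i+1}/\rho_i$ are at most $1/\log T$ outside a subset of $U(\mathscr F)$ of volume $o(T)$.

Chambers of distinct flags meet in volume $o(T)$. Indeed, let $i$ be the first index with $F_i\ne F_i'$. On the intersection, $\rho_i\asymp\operatorname{dist}(\xi,F_{i-1})\asymp\rho_i'$, and
$$\rho_i\operatorname{dist}(\omega_i,F_i')\ll\rho_{i+1}+\rho_{i+1}'.$$
Apart from a set of volume $o(T)$, this confines $\omega_i$ to a shrinking neighborhood of a proper subsphere.

A model is *adapted* to $\mathscr F$ if $F_i=V_1+\dots+V_i$ for some ordering of its subspaces. The set where a model $G$ satisfies $|\mathbf G|>\delta t_T$ is contained in
$$\Big\{|\xi_i|\ge1/M,\quad\prod|\xi_i|\ll_\delta R,\quad|\eta|\ll1\Big\}.$$
Outside a subset of volume $o(T)$, the numbers $1,|\xi_1|,\dots,|\xi_b|$ differ pairwise by factors of at least $\log T$. Ordering the $|\xi_i|$ decreasingly then gives a flag for which $\rho_i\asymp|\xi_i|$. So, for $C$ large in terms of $\delta$, this set is covered up to volume $o(T)$ by the chambers of the flags to which $G$ is adapted.

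*Proof of* (b). In a chamber, $|\xi|\asymp\lambda R^{y_1}$. For given $\lambda$, the condition $\xi\in S_j$ confines $y_1$ to an interval of length $O(1/\log R)$. Since $b\ge2$, (2.4.2) gives the result.

*Proof of* (a). Let $h_{\mathscr F}$ be the sum of the models in $h$ which are adapted to $\mathscr F$. Outside a set of volume $o(T)$, a point lies in at most one of the chambers, and every model not adapted to that chamber satisfies $|\mathbf G|\le\delta t_T$. The set where $|\mathbf h|\gg t_T$ has volume $O(T)$, independently of $\delta$. Letting $\delta\to0$, we see that it suffices to prove the convergence of
$$T^{-1}\int_{U(\mathscr F)}\Phi(\mathbf h_{\mathscr F}/t_T)\,d\xi.$$
By (2.4.2) and dominated convergence, we may fix $\omega$, $\eta$ and $y_1>\dots>y_b>0$, and integrate in $\lambda$ only, over a compact subinterval of $(0,\infty)$.

For an adapted model, $\xi_i=\sum_{l\ge i}\rho_lX_{il}\omega_l$ for fixed linear maps $X_{il}$, with $X_{ii}$ invertible. Hence
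$$G(m\xi)/t_T=\lambda^{-b(r+1)/2}\big(A_m+o(1)\big)\,e(m\lambda Q_R),$$
where $A_m$ does not depend on $\lambda$ or $R$, and
$$Q_R=\sum_iR^{y_i}P_i\Big(X_{ii}\omega_i+\sum_{l>i}R^{y_l-y_i}X_{il}\omega_l\Big).$$

By Taylor's formula, $Q_R$ is a finite linear combination of real powers of $R$, plus $o(1)$. The same holds for any integer combination $Q$ of the phases $Q_R$ of the various models, so $Q$ has a limit in $[-\infty,\infty]$. Consequently $\int w(\lambda)e(\lambda Q)\,d\lambda$ converges for every integrable $w$, by the Riemann–Lebesgue lemma when the limit is infinite. By the Stone–Weierstrass theorem, the integral of every continuous function of $\lambda$ and the $e(\lambda Q_R)$ converges. ∎

## 3. Toral translations

### 3.1. Setup and notation

**3.1.1. Domains with cylindrical faces.** Let $f_1,\dots,f_m$ be smooth functions on $\mathbf R^d$ such that $\Omega=\{f_1\ge0,\dots,f_m\ge0\}$ is compact. We assume that each $f_i$ vanishes somewhere on $\Omega$, and that at each point of $\Omega$ the vanishing $f_i$ have linearly independent gradients. Let $V_i$ be the span of the gradients of $f_i$. Put $r=\max\dim V_i$, and assume $r\ge2$.

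For a set of indices $I$, let $\Omega_I=\Omega\cap\{f_i=0\text{ for }i\in I\}$. The complex $\mathscr C$ consists of the free sets $I$ with $\Omega_I\ne\varnothing$, and $b=1+\dim\mathscr C$.

We call $\Omega$ *curved* if, for some $I\in\mathscr C$ with $|I|=b$, there is a point of $\Omega_I$ at which each hypersurface $\{f_i=0\}$, $i\in I$, has $r-1$ nonzero principal curvatures.

**3.1.2. Products.** Let $\Omega=\Omega_0\times\Omega_1\times\dots\times\Omega_m$. Here $\Omega_0\subset\mathbf R^{d_0}$ is a finite union of $d_0$-dimensional simplices, with $d_0=0$ allowed. The other factors $\Omega_i\subset\mathbf R^{d_i}$ are bounded semialgebraic sets with nonempty interior. Put $r=\max_{i\ge1}d_i$, assume $r\ge2$, and let $b$ be the number of $i\ge1$ with $d_i=r$.

We call $\Omega$ *curved* if each of these $b$ factors coincides, near some point, with one side of a smooth hypersurface of nonzero Gaussian curvature.

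From now on, $\Omega$ is of one of these two kinds, and $h=\hat{\mathbf 1}_\Omega$. In both cases $d\ge rb$.

**3.1.3. Random lattices.** Let $\Gamma$ be a Haar-random unimodular lattice in $\mathbf R^n$, $n\ge2$. Siegel's formula [17] states that $\mathbf E\sum_{v\in\Gamma\setminus\{0\}}F(v)=\int F$, and that the sum over primitive vectors has mean $\zeta(n)^{-1}\int F$. For $n\ge3$, Rogers' formula [15] shows that the latter sum has variance at most $2\int|F|^2$.

**3.1.4. Random Fourier series.** Put $E_N(\theta)=\sum_{0\le j<N}e(j\theta)$ and $E(\tau)=\int_0^1e(\tau t)\,dt$. We write $\|\theta\|$ for the distance from $\theta$ to $\mathbf Z$.

We shall often use the following fact. If a sequence of random variables can be approximated arbitrarily well in probability, for all large indices, by sequences which converge in law, then it converges in law, to the limit of their limits.

**Lemma 3.1.5.** *Let $(c_k)$ be a random square-summable family indexed by the nontrivial characters of a torus, which may itself be random. Given these data, let $x$ be uniform on the torus. Put $S=\sum c_ke(k\cdot x)$ and $\sigma^2=\sum|c_k|^2$.*

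(a) *Both $\mathbf P(|S|>s)$ and $\mathbf P(\sigma>s)$ are at most $\mathbf E\sum_k\min(1,|c_k|^2/s^2)$.*

(b) *If, along a sequence of such series, $\sigma$ is tight and $S$ tends to a constant in probability, then $\max|c_k|\to0$ in probability.*

*Proof.* By Parseval's identity, both probabilities in (a) are at most $\mathbf E\min(1,\sigma^2/s^2)$. For (b), let $z$ be the constant. For every $\delta>0$,
$$|c_k|\le\int|S-z|\,dx\le\delta+(\sigma+|z|)\operatorname{meas}\{x:|S-z|>\delta\}^{1/2}.\qquad∎$$

### 3.2. The Fourier transform of $\Omega$

**Proposition 3.2.1.** *The function $h$ is admissible. If $\Omega$ is curved, then $[h]>0$.*

*Proof.* In the case 3.1.1, $\mathbf 1_\Omega$ is a corner function, so Proposition 2.3.3 applies. If $\Omega$ is curved, transversality lets us move the given point slightly within $\Omega_I$ so that the other $f_i$ are positive. Then Lemma 2.3.4 applies.

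In the case 3.1.2, the second assertion again follows from Lemma 2.3.4. For the first, triangulate $\Omega_0$ and use a partition of unity. This replaces $\mathbf 1_{\Omega_0}$ by a smooth cutoff times a product of indicators of half-spaces with independent normals.

For $i\ge1$, put $\chi_i=\mathbf 1_{\Omega_i}$. There is a compact semialgebraic set $\Sigma_i$, of codimension at least $2$, outside which $\chi_i$ is locally almost everywhere equal to a constant or to the indicator of one side of a smooth hypersurface. The boundary of $\Omega_i$ has finite area, and the $\varepsilon$-neighborhood of $\Sigma_i$ has volume $O(\varepsilon^2)$; see [18]. Choose a smooth $0\le\kappa_i\le1$ supported in this neighborhood, equal to $1$ near $\Sigma_i$, with gradient $O(1/\varepsilon)$. Then $\|\kappa_i\chi_i\|_{BV}\to0$ as $\varepsilon\to0$.

Replace each $\chi_i$ by $(1-\kappa_i)\chi_i$. The product becomes a finite sum of corner functions, whose subspaces are the $\mathbf R^{d_i}$ and lines in $\mathbf R^{d_0}$. The error is a sum of $m$ tensor products, each with one factor $\kappa_i\chi_i$. By (2.2.1), these satisfy (2.2.2) with $C\to0$, and a single cutoff $\phi$ serves for all $\varepsilon$. Lemma 2.2.3(a) shows that the seminorm of the Fourier transform of the error tends to $0$. ∎

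### 3.3. Resonances (many scales)

Assume that $b\ge2$, so that $d\ge4$. Let $\mathscr P$ be the set of primitive vectors of the dual lattice $L^*$. We first transfer Proposition 2.4.1 to $\mathscr P$, by the variance method of Schmidt [16].

**Lemma 3.3.1.** *Almost every lattice $L$ has the following properties.*

(a) *There are $w_m\ge0$ with $\sum w_m<\infty$ such that $\#\{k\in\mathscr P:|h(mk)|>y\}\le w_m\,v(y)$ for all $m\ge1$ and $y>0$.*

(b) *For all $M$ and all $\Phi\in C_c(\mathbf C^M\setminus\{0\})$,*
$$N^{-1}\sum_{k\in\mathscr P}\Phi\big(\mathbf h(k)/t_N\big)\longrightarrow\frac{\Delta}{\zeta(d)}\int\Phi\,d\nu_M.$$

(c) *For all $m\ge1$ and $s>0$, one has $\sup_j\#\{k\in\mathscr P\cap S_j:|h(mk)|>st_N\}=o(N)$.*

*Proof.* We may fix $\Delta$. Put $y_j=2^{-j}\sup|h|$, and let $n_{m,j}$ be the count in (a) for $y=y_j$. By (2.1.2) and 3.1.3, its mean and variance are $O(m^{-d}v(y_j))$. Hence
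$$\mathbf E\sup_{j\ge0}\frac{n_{m,j}}{v(y_j)}\ll m^{-d}+\sum_jm^{-d/2}v(y_j)^{-1/2}\ll m^{-d/2}.$$
This is summable in $m$. Since $v(y/2)\ll v(y)$, (a) follows.

The sum in (b) has variance $O(N)$. By Proposition 2.4.1(a) and the Borel–Cantelli lemma, (b) holds almost surely when $N$ runs over the squares and $\Phi$ over a countable dense family. Property (a) and uniform continuity extend it to all $N$ and all $\Phi$.

In (c), the means are $o(N)$ uniformly in $j$, by Proposition 2.4.1(b), and the variances have sum $O(N)$. So (c) holds almost surely along the squares, and then for all $N$ by monotonicity. ∎

Fix such a lattice. Unless stated otherwise, $x$ and $\alpha$ are independent and uniform. If $k,k'\in L^*$ are linearly independent, the pairs $(k\cdot x,k\cdot\alpha)$ and $(k'\cdot x,k'\cdot\alpha)$ are independent and uniform on $(\mathbf R/\mathbf Z)^2$. The next lemma strengthens this pairwise independence.

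**Lemma 3.3.2.** *For each $N$, let $\mathscr B_N\subset L^*\setminus\{0\}$ consist of $O(N)$ pairwise non-proportional vectors, with $\sup_j\#(\mathscr B_N\cap S_j)=o(N)$. For $k\in\mathscr B_N$, let $Y_k=y_k(k\cdot x,k\cdot\alpha)$, where $y_k(u,\theta)$ is a real continuous function on $(\mathbf R/\mathbf Z)^2$. Assume that, uniformly in $k$, the function $y_k$ is $O(N)$-Lipschitz in $\theta$ and vanishes for $\theta$ outside $O(1)$ arcs of length $O(1/N)$. Then, for every continuous function $\psi(x,\alpha)$,*
$$\mathbf E\Big[\psi\exp\Big(i\sum_kY_k\Big)\Big]-\mathbf E[\psi]\,\exp\Big(\sum_k\mathbf E\big[e^{iY_k}-1\big]\Big)\longrightarrow0.$$

*Proof.* Fix large integers $K$ and $H$. Sort $\mathscr B_N$ by length and cut it into $K$ consecutive blocks of nearly equal size. By the hypothesis on shells, we can delete $o(N)$ vectors and find numbers $\lambda_l\ge1$ such that $|k|\ge H\lambda_l$ in the $l$-th block and $|k|\le\lambda_l/H$ in all earlier blocks. Since $\mathbf P(Y_k\ne0)\ll1/N$, the deletion changes both terms by $o(1)$.

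Put $u_k=e^{iY_k}-1$, and let $Q_l$ be $\psi$ times the product of the $1+u_k$ over the blocks before the $l$-th. Let $\sum'$ and $\prod'$ run over the $l$-th block. Since $|1+u_k|=1$,
$$\Big|\prod\nolimits'(1+u_k)-1-\sum\nolimits'u_k\Big|\le\sum\nolimits'_{k\ne k'}|u_k||u_{k'}|.$$
By pairwise independence, the right side has mean $O(K^{-2})$, and $U=\sum'(u_k-\mathbf Eu_k)$ satisfies $\|U\|_2\ll1$.

Let $\Pi$ be the self-adjoint operator which averages over the translations $\alpha\mapsto\alpha+\alpha'$ with $|\alpha'|\le1/(N\lambda_l)$. For $k$ in an earlier block, such a translation changes $Y_k$ by $O(1/H)$, and only on a set of measure $O(1/N)$. Thus $\|Q_l-\Pi Q_l\|_1\ll1/H+o(1)$. As $Q_l$ is bounded,
$$\|Q_l-\Pi Q_l\|_2\ll H^{-1/2}+o(1).$$

For $k$ in the $l$-th block, the density of $k\cdot\alpha'$ modulo $1$ is $O(1+N/H)$. Therefore
$$\|\Pi u_k\|_2^2\le\|\Pi u_k\|_\infty\|u_k\|_1\ll(H^{-1}+N^{-1})/N.$$
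Each $\Pi u_k$ is again a function of $(k\cdot x,k\cdot\alpha)$, so pairwise independence gives $\|\Pi U\|_2\ll H^{-1/2}+o(1)$. It follows that
$$\mathbf E[Q_lU]=\mathbf E[(Q_l-\Pi Q_l)U]+\mathbf E[Q_l\,\Pi U]\ll H^{-1/2}+o(1).$$

The number $z_l=\sum'\mathbf Eu_k$ is $O(1/K)$ and has nonpositive real part. We have shown that
$$\mathbf EQ_{l+1}=e^{z_l}\,\mathbf EQ_l+O(K^{-2}+H^{-1/2})+o(1).$$
Iterate over $l$, and let $N$, $H$ and $K$ tend to infinity in this order. ∎

**Proposition 3.3.3.** *There is $C_\Omega\in\mathbf C$ such that, for almost every $L$, every absolutely continuous law of $(x,\alpha)$ and every $s\ge0$,*
$$\mathbf E\exp(isD_N/a_N)\longrightarrow\exp\big(-C_\Omega\,\Delta^{1-p}s^p\big).$$
*If $[h]>0$, the limit law is not a point mass.*

*Proof.* By approximation in $L^1$, we may assume that the density of $(x,\alpha)$ is continuous. Error probabilities can then be estimated for the uniform law. In $L^2(dx)$,
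$$\frac{D_N}{a_N}=\sum_{k\in\mathscr P}\sum_{m\ge1}\frac{h(mk)}{\Delta t_N}\,e(mk\cdot x)\,\frac{E_N(mk\cdot\alpha)}N.$$

*Truncation.* By Lemma 3.3.1(a), the number of $k$ with $y<|h(mk)|/t_N\le2y$ is
$$\ll Nw_m\,y^{-p}(1+|\log y|)^{b-1}.$$
Moreover, $mk\cdot\alpha$ is uniform modulo $1$, and $|E_N(\tau/N)|\ll N/(1+|\tau|)$ for $|\tau|\le N/2$. So the bound of Lemma 3.1.5(a) for our series is, uniformly in $N$,
$$\ll\sum_{m\ge1}w_m\sum_{y\in2^{\mathbf Z}}y^{-p}(1+|\log y|)^{b-1}\int_{\mathbf R}\min\Big(1,\frac{y^2}{s^2(1+|\tau|)^2}\Big)d\tau.\tag{3.3.4}$$
The integral is $O(\min(y/s,y^2/s^2))$, so (3.3.4) converges because $1<p<2$. It tends to $0$ as $s\to\infty$. Hence both $D_N/a_N$ and its $L^2(dx)$ norm are tight.

Let $0\le\kappa\le1$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $c\in\mathbf C^M$, put
$$y_N(c;u,\theta)=2\operatorname{Re}\sum_{m\le M}c_m\,e(mu)\,\frac{E_N(m\theta)}N\,\kappa\Big(\frac{N\|m\theta\|}M\Big).$$
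Let $\mathscr B_N$ contain one vector from each pair $\pm k$ in $\mathscr P$ with $\varepsilon<|\mathbf h(k)|/t_N<1/\varepsilon$, and set
$$Z_N^{M,\varepsilon}=\sum_{k\in\mathscr B_N}y_N\Big(\frac{\mathbf h(k)}{\Delta t_N};\,k\cdot x,\,k\cdot\alpha\Big).$$

In passing from $D_N/a_N$ to $Z_N^{M,\varepsilon}$, we have discarded terms with $m>M$, with $|\tau|>M$, or with $|\mathbf h(k)|\le\varepsilon t_N$. Their contribution is controlled by tails of (3.3.4). We have also discarded the $O_M(\varepsilon^pN)$ vectors with $|\mathbf h(k)|\ge t_N/\varepsilon$, each of which gives a nonzero term with probability $O_M(1/N)$. Hence, for every $\delta>0$,
$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\limsup_{N\to\infty}\mathbf P\big(|D_N/a_N-Z_N^{M,\varepsilon}|>\delta\big)=0.\tag{3.3.5}$$

*The truncated sums.* The function $y_N$ vanishes unless $\theta=a/q+\tau/N$, with $a/q$ reduced, $q\le M$ and $|\tau|\le2M$. There it converges to
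$$y^{(q)}(c;u,\tau)=2\operatorname{Re}\sum_{m\le M,\ q\mid m}c_m\,e(mu)\,E(m\tau)\,\kappa(m|\tau|/M).$$
Thus, locally uniformly in $c$,
$$N\iint\big(e^{iy_N}-1\big)\,du\,d\theta\longrightarrow\Phi_M(c):=\sum_{q\le M}\varphi(q)\int_{\mathbf R}\int_0^1\big(e^{iy^{(q)}}-1\big)\,du\,d\tau,$$
where $\varphi$ is Euler's function. The function $\Phi_M$ is continuous and invariant under $c\mapsto\bar c$. It is $O_M(\min(1,|c|^2))$, because $y^{(q)}$ has mean zero in $u$.

By Lemma 3.3.1(a) and (c), Lemma 3.3.2 applies to $sZ_N^{M,\varepsilon}$. Spheres are $\nu_M$-null, by homogeneity, so Lemma 3.3.1(b) gives
$$\lim_{N\to\infty}\mathbf E\exp\big(isZ_N^{M,\varepsilon}\big)=\exp\Big(\frac{\Delta}{2\zeta(d)}\int_{\varepsilon<|c|<1/\varepsilon}\Phi_M(sc/\Delta)\,d\nu_M(c)\Big).$$
By homogeneity again, the integral converges absolutely as $\varepsilon\to0$, and the right side tends to $\exp(-C_M\Delta^{1-p}s^p)$, where
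$$C_M=-\frac1{2\zeta(d)}\int\Phi_M\,d\nu_M.$$
By (3.3.5), $D_N/a_N$ converges in law, and these characteristic functions converge locally uniformly to that of its limit. Hence $C_M$ tends to a finite limit $C_\Omega$, which depends only on $\Omega$.

*Non-degeneracy.* If $[h]>0$, then $\nu_1\ne0$, by Lemma 2.1.4 and (2.1.1). By Lemma 3.3.1(b), there are $\gg N$ pairwise non-proportional $k$ with $|h(k)|\gg t_N$. The events $\|k\cdot\alpha\|\le1/2N$ are pairwise independent and have probability $1/N$. By the second moment inequality, one of them occurs with probability $\gg1$. When it does, $D_N/a_N$ has a Fourier coefficient of modulus $\gg1$. Lemma 3.1.5(b) excludes a constant limit. ∎

### 3.4. Resonances (one scale)

Assume now that $b=1$, so that $a_T=T^\gamma$ and $R=T^{1/r}$. Put $n=d+1\ge3$.

Let $X$ be the space of affine unimodular lattices $\Lambda=\Gamma+z$ in $\mathbf R^n$, with its invariant probability measure. For $F\in L^2(\mathbf R^n)$, the series
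$$\mathscr S(F)(\Lambda)=\sum_{v\in\Gamma^*\setminus\{0\}}F(v)\,e(v\cdot z)$$
converges in $L^2(dz)$ for almost every $\Gamma$. Lemma 3.1.5(a) and Siegel's formula give
$$\mathbf P\big(|\mathscr S(F)|>s\big)\le\int\min(1,|F|^2/s^2).\tag{3.4.1}$$

We let $g\in\mathrm{SL}_n(\mathbf R)$ act on $X$ through ${}^tg^{-1}$, so that $\mathscr S(F\circ g)(\Lambda)=\mathscr S(F)(g\Lambda)$. This action is ergodic, because $\mathrm{SL}_n(\mathbf Z)$ is ergodic on the torus. By the theorems of Howe–Moore [11] and Mozes [14], it is mixing of all orders. That is, for bounded measurable functions $\phi_i$,
$$\mathbf E\prod_i\phi_i(g_i\Lambda)\longrightarrow\prod_i\mathbf E\phi_i\qquad\text{as }g_ig_j^{-1}\to\infty\text{ for all }i\ne j.\tag{3.4.2}$$

Put $\mathscr D_T(\Lambda)=\#\big(\Lambda\cap(\Omega\times[0,T))\big)-T\operatorname{vol}\Omega$.

**Proposition 3.4.3.** *There is a random variable $Z$ such that $\mathscr D_T/a_T\to Z$ in law, for every absolutely continuous probability measure on $X$. If $[h]>0$, then $Z$ is not constant.*

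*Proof.* We begin with the invariant measure.

*Reduction to models.* For $G\in L^2(\mathbf R^d)$, put $F_G(\xi,\theta)=G(\xi)E(-T\theta)/t_T$. The Poisson formula reads $\mathscr D_T/a_T=\mathscr S(F_h)$. Integrating first in $\theta$, we find
$$\int\min\big(1,|F_G|^2/s^2\big)\ll\frac{\|G\|_T}{sa_T}+\Big(\frac{\|G\|_T}{sa_T}\Big)^2.\tag{3.4.4}$$
By (3.4.1) and Proposition 3.2.1, we may therefore replace $h$ by a finite sum of models.

For an $r$-dimensional subspace $V$, define $g_V\in\mathrm{SL}_n(\mathbf R)$ by
$$g_V(\xi_1+\eta,\theta)=(\xi_1/R+\eta,\,T\theta),\qquad\xi_1\in V,\quad\eta\in V^\perp.$$
If $V\ne V'$, then $g_Vg_{V'}^{-1}\to\infty$, as one sees on a vector of $V'\setminus V$.

For a model $G$ attached to $V$, we have $F_G=\big(\mathbf 1_{|\xi_1|\ge1/R}\,B\,e(RP)\big)\circ g_V$, where $P=P_1(\xi_1)$ and
$$B(\xi_1+\eta,\tau)=A(\xi_1/|\xi_1|,\eta)\,|\xi_1|^{-(r+1)/2}E(-\tau).$$
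The integral $\int\min(1,|B|^2/s^2)$ is finite, because $(r+1)/2<r<r+1$. By (3.4.1), we may replace $\mathbf 1_{|\xi_1|\ge1/R}B$ by a continuous function, independent of $T$, with compact support in $\{\xi_1\ne0\}$.

A measurable fundamental domain for $\mathrm{SL}_n(\mathbf Z)$ provides a basis of each dual lattice, hence an enumeration $(v_l(\Lambda))_{l\in\mathbf Z^n}$ of its vectors. Each $g_V\Lambda$ has the invariant law. So, with small probability of error, we may keep only finitely many $l$ in the series evaluated at $g_V\Lambda$.

What remains is a uniformly bounded complex random variable, and it suffices to show that its mixed moments converge. Each moment is a finite sum of terms
$$I_T=\mathbf E\prod_V\phi_V(g_V\Lambda)\,e\big(RQ_V(g_V\Lambda)\big).$$
Here $\phi_V$ is bounded and measurable, and $Q_V$ is an integer combination of functions $P(v_l)$. Neither depends on $T$.

*The phases.* Let $d_\lambda(\xi,\theta)=(\lambda\xi,\lambda^{-d}\theta)$. This element commutes with all the $g_V$. As $\lambda\to1$, we have $\phi_V\circ d_\lambda\to\phi_V$ in $L^1$. Also $v_l(d_\lambda\Lambda)=d_\lambda v_l(\Lambda)$, and hence $Q_V\circ d_\lambda=\lambda Q_V$, outside a set whose measure tends to $0$.

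As a function of the basis, $Q_V$ is exactly homogeneous under $d_\lambda$. By Fubini's theorem, its law has no atom other than possibly $0$.

Let $\mathscr A$ be the event that all the $Q_V(g_V\Lambda)$ vanish. By (3.4.2), its contribution to $I_T$ tends to $\prod_V\mathbf E[\phi_V\mathbf 1_{Q_V=0}]$.

To bound the remaining contribution, put $Q=\sum_VQ_V(g_V\Lambda)$. Replace $\Lambda$ by $d_{1+u/R}\Lambda$ and average over $u\in[0,U]$, with $U$ fixed. Up to $o(1)$, this multiplies the integrand by $U^{-1}\int_0^Ue(uQ)\,du$. So the contribution is
$$\ll\mathbf E\min\big(1,1/(U|Q|)\big)-\mathbf P(\mathscr A)+o(1).$$
By (3.4.2), the $Q_V(g_V\Lambda)$ converge jointly in law to independent variables $\tilde Q_V$. Letting $T\to\infty$ and then $U\to\infty$, the bound tends to
$$\mathbf P\Big(\sum_V\tilde Q_V=0\Big)-\prod_V\mathbf P(\tilde Q_V=0).$$
This is zero, since the $\tilde Q_V$ are independent and have no nonzero atoms. Thus $I_T$ converges, and so $\mathscr D_T/a_T$ converges in law.

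*Other measures.* We use Eagleson's argument [8]. The shear $\mathsf u(y,t)=(y,t+y_1)$ acts ergodically on $X$, by (3.4.2). It changes $\Omega\times[0,T)$ by a set of volume $O(1)$, so $\mathbf E|\mathscr D_T\circ\mathsf u-\mathscr D_T|\ll1$. Every weak-$*$ limit of $\exp(is\mathscr D_T/a_T)$ in $L^\infty(X)$ is therefore invariant, and hence equal to the constant $\mathbf Ee^{isZ}$.

*Non-degeneracy.* If $[h]>0$, Lemma 2.1.4 shows that $|F_h|\gg1$ on a set of volume $\gg1$, along a sequence $T\to\infty$. By 3.1.3 and the second moment inequality, $\Gamma^*$ has a primitive vector in this set with probability $\gg1$. The $L^2(dz)$ norms are tight by (3.4.4), so Lemma 3.1.5(b) applies. ∎

**Corollary 3.4.5.** *For every absolutely continuous law of $(L,x,\alpha)$, the variable $D_N/a_N$ converges in law to $\Delta^{-\gamma}Z$, with $Z$ independent of $\Delta$.*

*Proof.* Write $L=A\mathbf Z^d$ with $\det A=\Delta$, and lift $x$ and $\alpha$ to $\mathbf R^d$. By approximation in total variation, we may assume that $(A,x,\alpha)$ has a bounded density with compact support.

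Take $\beta\in[0,1]^d$, $t\in[0,1]$ and $c\in[1,1+\varepsilon]$ uniform and independent of everything else. Consider
$$\Lambda=\Big\{\big(y,\ \Delta^{-1}(j+\beta\cdot y+t)\big)\ :\ j\in\mathbf Z,\ y\in x+j\alpha+L\Big\}.$$
Its linear part is generated by the columns of
$$\begin{pmatrix}A&\alpha\\ \Delta^{-1}\,{}^t\beta A&\Delta^{-1}(1+\beta\cdot\alpha)\end{pmatrix}.$$
This matrix parametrizes diffeomorphically the elements of $\mathrm{SL}_n(\mathbf R)$ whose upper left $d\times d$ minor is positive. Given the matrix, the translation part has a density. Hence the law of $(\Lambda,c/\Delta)$ on $X\times\mathbf R_{>0}$ is absolutely continuous.

Conditioning on $c/\Delta$ and applying Proposition 3.4.3, we obtain
$$\mathscr D_{cN/\Delta}(\Lambda)/a_N\longrightarrow(c/\Delta)^\gamma Z\quad\text{in law}.$$

For $y\in\Omega$ we have $\beta\cdot y+t=O(1)$, and each $j$ gives $O(1)$ such points $y$. Thus
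$$\mathscr D_{cN/\Delta}(\Lambda)=D_{\lfloor cN\rfloor}+O(1).$$

Finally, $D_{\lfloor cN\rfloor}-D_N$ is a discrepancy of length at most $\varepsilon N$, with starting point $x+N\alpha$. Our law is dominated by a multiple of one in which $(x,\alpha)$ is uniform given $L$. Lemma 3.1.5(a) and Siegel's formula give, as in (3.4.4),
$$\mathbf P\big(|D_{\lfloor cN\rfloor}-D_N|>\delta a_N\big)\ll\frac{\|h\|_{\varepsilon N}}{\delta a_N}\ll\frac{\varepsilon^\gamma}\delta$$
for large $N$. It remains to let $\varepsilon\to0$. ∎

### 3.5. The limit theorem

Since $\Delta^{1-p}=(\Delta^{-\gamma})^p$, the limit in Proposition 3.3.3 also has the form $\Delta^{-\gamma}Z$. Integrating it over $L$, and combining it with Propositions 3.2.1 and 3.4.3 and Corollary 3.4.5, we arrive at the following result.

**Theorem 3.5.1.** *Let $\Omega\subset\mathbf R^d$ be a domain with cylindrical faces as in 3.1.1, or a product as in 3.1.2, with invariants $r\ge2$ and $b\ge1$. Put*
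$$a_N=N^{\frac{r-1}{2r}}(\log N)^{\frac{(b-1)(r+1)}{2r}}.$$
*There is a real random variable $Z$, whose law depends only on $\Omega$, with the following properties.*

(a) *For every absolutely continuous law of $(L,x,\alpha)$,*
$$\frac{D_N}{a_N}\longrightarrow\Delta^{-\frac{r-1}{2r}}\,Z\quad\text{in law},$$
*with $Z$ independent of $\Delta$.*

(b) *If $b\ge2$, then $Z$ is strictly stable of index $2r/(r+1)$. The convergence then holds also for almost every fixed $L$ and every absolutely continuous law of $(x,\alpha)$.*

(c) *If $\Omega$ is curved, then $Z$ is not constant.*

**Corollary 3.5.2.** *The Dolgopyat–Fayad conjecture holds, with $a_N=N^{1/4}(\log N)^{3(b-1)/4}$ and a non-degenerate limit, in the following cases.*

(a) *$\Omega$ is as in 3.1.1, with $r=2$ and irreducible polynomials $f_i$.*

(b) *$\Omega$ is a product of bounded semialgebraic subsets of $\mathbf R$ or $\mathbf R^2$ with nonempty interiors, and exactly $b\ge1$ of the planar factors are not, up to null sets, finite unions of triangles.*

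*Proof.* In (a), each vertex of $\mathscr C$ corresponds to an irreducible plane curve which is not a line, so its curvature vanishes on no arc. For $I\in\mathscr C$, the projection of $\Omega_I$ to $\prod_{i\in I}V_i$ contains a product of arcs of these curves. Hence $\Omega$ is curved.

In (b), collect the other factors in $\Omega_0$. Each of the $b$ remaining factors is bounded somewhere by an arc of nonzero curvature. ∎

**Remark 3.5.3.** Let $\ell_1,\dots,\ell_q$ be nonzero linear forms spanning the dual of $\mathbf C^m$. By Sard's theorem, for almost all positive $c_i$ the set
$$\{z\in\mathbf C^m:|\ell_i(z)|^2\le c_i\text{ for all }i\}$$
falls under Corollary 3.5.2(a), once the inequalities which are strict on the whole set are dropped. At an extreme point the active forms span the dual space, so $b=m$. For $m\ge2$, the variable $Z$ is therefore $4/3$-stable.
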